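\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yc}{\mathcal{Y}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}

\title[Free arrangements are concentrated in small rank]
{Free arrangements are concentrated in localizations of logarithmic rank}
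\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for all free hyperplane arrangements in characteristic zero: In rank $\ell$, all but a fraction $\varepsilon$ of the hyperplanes lie in $(\ell/\varepsilon)^{O(1)}$ localizations of rank $O(\log(2\ell/\varepsilon))$. Moreover, a single localization of absolutely bounded rank contains a fraction $\ell^{-27}$ of the hyperplanes. The proof uses no classification, and both statements fail in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Freeness of an arrangement $\Ac$ is a condition on the module $D(\Ac)$ of polynomial vector fields tangent to its hyperplanes. It can be tested in any given case, but little is known about what an arbitrary free arrangement looks like.\footnote{\textsc{Terao}'s conjecture \cite[Conj.~4.138]{OT} predicts that over a fixed field the intersection lattice decides freeness. It is false over $\FF_{121}$ \cite{Tsu} and true for at most twenty complex lines \cite{AS}. In characteristic zero it is open, and we do not settle it.}

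The classical examples of large rank have a common shape. \textsc{Barakat} and \textsc{Cuntz} \cite{BC} proved that crystallographic arrangements are hereditarily inductively free. Their proof rests on the classification \cite{CH}, by which an irreducible crystallographic arrangement of rank $\ell>8$ is of type $A_\ell$ or lies between $D_\ell$ and $B_\ell$. In particular it is a union of $O(\ell^2)$ pencils, i.e.\ of localizations of rank two. The same is true for the reflection arrangements of the groups $G(r,p,\ell)$ and for the cones over the extended \textsc{Shi} and \textsc{Catalan} arrangements. These families contain arrangements of fixed rank with arbitrarily many hyperplanes, but the hyperplanes always accumulate in a few localizations of small rank.

In this paper we prove that freeness alone forces such an accumulation. There is an absolute constant $C$ with the following property (Thm.~\ref{main}):

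\begin{quote}
{\it Let $\Ac$ be a free arrangement of rank $\ell$ over a field of characteristic zero and let $0<\varepsilon<1$. Then all but $\varepsilon|\Ac|$ of its hyperplanes lie in a union of at most $(\ell/\varepsilon)^C$ localizations, each of rank at most $C\log(2\ell/\varepsilon)$.}
\end{quote}

Neither bound depends on $|\Ac|$. We also find a single localization of rank at most $C$ with at least $|\Ac|/\ell^{27}$ hyperplanes (Thm.~\ref{single}). Both results hold for every arrangement in characteristic zero which has the intersection lattice of a free one, whether or not \textsc{Terao}'s conjecture is true. Our constants are very large, so the results say nothing in small rank.

We view the hyperplanes as points of the dual projective space. Freeness implies that most of these points are joined to a fraction of order $\varepsilon/\ell$ of the others by lines containing a third point. Such configurations are the subject of the fractional \textsc{Sylvester--Gallai} theorems of \textsc{Barak}, \textsc{Dvir}, \textsc{Saraf}, \textsc{Wigderson} and \textsc{Yehudayoff} \cite{BDWY,DSW1}; see \cite{KL} for recent related inequalities. Those theorems bound the rank by $O(\ell/\varepsilon)$, which is no restriction here.

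Two further steps are needed. First, we improve the \textsc{Sylvester--Gallai} bound by a power for point sets which are not concentrated in small subspaces. For this we use a scalar product as in the work of \textsc{Barthe} and \textsc{Forster} \cite{Bar,For}. The idea of finding clusters of collinear triples with such a scalar product is taken from \cite{DSW2}. Secondly, every localization of a free arrangement is free and thus supplies new collinear triples. This allows an induction which brings the rank down to a logarithm at polynomial cost. The conclusion resembles the weak polynomial \textsc{Freiman--Ruzsa} theorem over the integers \cite{GGMT}, which we do not use.

The paper has the following structure. Section \ref{prel} fixes the notation and collects the facts on free arrangements that we quote. In Section \ref{restr} we show that a free arrangement has many collinear triples. Section \ref{triples} contains the upper bound for the number of such triples; this is the only place where the characteristic matters. In Section \ref{local} we carry out the induction and summarize the results. The last section discusses their limits.

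\section{Preliminaries on arrangements}\label{prel}

Let $\KK$ be a field, $V$ a finite dimensional $\KK$-vector space and $S=S(V^*)$. An {\it arrangement} $\Ac$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. We write $Q(\Ac)=\prod_{H\in\Ac}\alpha_H$ and $L(\Ac)$ for the intersection lattice. The symbol $\log$ denotes the logarithm to base $2$.

\begin{defin}
For $X\in L(\Ac)$, the subarrangement $\Ac_X=\{H\in\Ac\mid X\subseteq H\}$ is a {\it localization} of $\Ac$. For $H\in\Ac$, the {\it restriction} $\Ac^H$ is the arrangement in $H$ formed by the intersections $H\cap H'$, $H'\in\Ac\setminus\{H\}$. The {\it rank} $\rk\Ac$ is the dimension of the span of the $\alpha_H$.
\end{defin}

We identify $H$ with the point $[\alpha_H]\in\PP(V^*)$. Then the localizations are exactly the sets $\Ac\cap U$ of points of $\Ac$ lying in a subspace $U\subseteq V^*$, and $\rk(\Ac\cap U)\le\dim U$. Dimensions always refer to vector spaces. A localization of a localization of $\Ac$ is a localization of $\Ac$.

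\begin{defin}
The arrangement $\Ac$ is {\it free} if
\[ D(\Ac)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\Ac\} \]
is a free $S$-module. We say that $\Ac$ {\it has a free lattice} if $L(\Ac)$ is isomorphic to the intersection lattice of a free arrangement over some field.
\end{defin}

Freeness is not affected by passing to the quotient of $V$ by $\bigcap_{H\in\Ac}H$, so we may assume $\rk\Ac=\dim V$ when convenient. We need the following standard facts:

\begin{theor}[{\cite[Ch.~4]{OT}}]\label{facts}
Let $x_1,\ldots,x_\ell$ be a basis of $V^*$.
\begin{enumerate}
\item If $\theta_1,\ldots,\theta_\ell\in D(\Ac)$, then $Q(\Ac)$ divides $\det(\theta_i(x_j))$.
\item If $\Ac$ is free, then $D(\Ac)$ has a homogeneous basis $\theta_1,\ldots,\theta_\ell$, and $\det(\theta_i(x_j))$ is a nonzero scalar multiple of $Q(\Ac)$.
\item For $H\in\Ac$, each $\theta\in D(\Ac)$ restricts to an element of $D(\Ac^H)$.
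\item All localizations of a free arrangement are free.
\end{enumerate}
\end{theor}

By (4), having a free lattice is inherited by localizations. We will also use the description of the independence polytope of a matroid:

\begin{theor}[\textsc{Edmonds}, \cite{Edm}]\label{edmonds}
Let $Y\subseteq\PP(W)$ be finite and let $w:Y\to\RR_{\ge0}$ satisfy
\begin{equation}\label{adm}
\sum_{x\in Y\cap U}w(x)\le\dim U\quad\text{for all subspaces }U\subseteq W.
\end{equation}
Then $w$ is a convex combination of characteristic functions of linearly independent subsets of $Y$.
\end{theor}

\section{Restrictions of free arrangements}\label{restr}

The relation between $|\Ac|-|\Ac^H|$ and the exponents of a free arrangement is well studied, see for example \cite{Abe}. We need to know that this number is small for only few hyperplanes. The field is arbitrary in this section.

\begin{propo}\label{fewsmall}
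Let $\Ac$ be an arrangement of rank $\ell\ge2$ with a free lattice and let $D>0$. Then at most $\ell D$ hyperplanes $H\in\Ac$ satisfy $|\Ac|-|\Ac^H|<D$.
\end{propo}

\begin{proof}
The claim only involves $L(\Ac)$, so we may assume that $\Ac$ is free and $\dim V=\ell$. Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis of $D(\Ac)$ with polynomial degrees $d_1,\ldots,d_\ell$. Then $\sum d_i=|\Ac|$. Put $I=\{i\mid d_i<D\}$.

Let $H\in\Ac$ with $|\Ac|-|\Ac^H|<D$, and choose coordinates with $x_\ell=\alpha_H$. Let $\Delta_i$ be the minor of $(\theta_i(x_j))$ without the $i$-th row and the last column, restricted to $H$. The last column is divisible by $x_\ell$, and the determinant is not divisible by $x_\ell^2$. Hence some $\Delta_i$ is nonzero. \textsc{Cramer}'s rule gives
\[ \sum_{i=1}^\ell(-1)^i\Delta_i\,\theta_i|_H=0. \]
By Thm.~\ref{facts}\,(1) and (3), $Q(\Ac^H)$ divides $\Delta_i$. A nonzero $\Delta_i$ has degree $|\Ac|-d_i$, so $d_i\le|\Ac|-|\Ac^H|<D$. Thus $I\ne\emptyset$, and the $\theta_i$ with $i\in I$ become linearly dependent on $H$.

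Now fix any coordinates and a nonzero maximal minor of the matrix $(\theta_i(x_j))_{i\in I,\,1\le j\le\ell}$. It vanishes on every hyperplane $H$ as above, and its degree is $\sum_{i\in I}d_i\le\ell D$.
\end{proof}

\begin{defin}
Let $Y\subseteq\PP(W)$ be finite. A {\it triple system} in $Y$ is a set $\Tc\subseteq Y^3$ such that each element of $\Tc$ consists of three distinct collinear points, and two different elements of $\Tc$ agree in at most one position.
\end{defin}

So a triple of $\Tc$ is determined by its entries in any two given positions. In particular $|\Tc|\le|Y|^2$.

\begin{corol}\label{many}
Let $\Ac$ be an arrangement of rank $k\ge2$ with a free lattice, and let $\Bc\subseteq\Ac$ with $b=|\Bc|\ge4k$. Then there is a triple system in $\Ac$ with at least $b^2/(8k)$ triples, all of which have their first entry in $\Bc$.
\end{corol}

\begin{proof}
Idempotent Latin squares exist for every order $m\ge3$. On each line containing $m\ge3$ points of $\Ac$ choose one, denote its multiplication by $\circ$, and take the triples $(x,y,x\circ y)$ with $x\ne y$. Together these form a triple system; this is the construction used in \cite{BDWY}. The number of triples with first entry $H$ is at least
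\[ \sum_{X\in\Ac^H}(|\Ac_X|-2)=|\Ac|-|\Ac^H|-1. \]
Let $D=b/(2k)\ge2$. By Prop.~\ref{fewsmall}, at least $b/2$ elements of $\Bc$ are the first entry of at least $D-1\ge b/(4k)$ triples. Keep the triples with first entry in $\Bc$.
\end{proof}

\section{Collinear triples in complex projective space}\label{triples}

In this section $W$ is a finite dimensional complex vector space and $Y\subseteq\PP(W)$ is a set of $N$ points. Given a Hermitian scalar product on $W$, we represent points by unit vectors; then $|\langle x,y\rangle|$ is well defined.

\subsection{A scalar product}

The following is a version of the theorems of \textsc{Barthe} and \textsc{Forster} \cite{Bar,For}. We include a proof of the form we need.

\begin{lemma}\label{metric}
Suppose that $w:Y\to\RR_{\ge0}$ satisfies \eqref{adm}. Then $W$ has a Hermitian scalar product such that
\[ \sum_{x\in Y}w(x)\,|\langle x,u\rangle|^2\le2\quad\text{for all unit vectors }u. \]
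\end{lemma}

\begin{proof}
Fix a scalar product $g_0$ and a vector representing each $x\in Y$. For scalar products $g\le g_0$ put
\[ \Psi(g)=\sum_{x\in Y}w(x)\ln g(x,x)-\ln\det g, \]
where determinants are taken in $g_0$-orthonormal bases. Let $I\subseteq Y$ be linearly independent with span $U$. Since $g\le g_0$, we have $\det(g|_U)\ge\det g$. Thus by \textsc{Hadamard}'s inequality
\[ \prod_{x\in I}g(x,x)\ge\det\Gram_g(I)\ge\det g\cdot\det\Gram_{g_0}(I). \]
By Thm.~\ref{edmonds}, $\Psi$ is therefore bounded below. Choose $g$ with $\Psi(g)<\inf\Psi+\frac14$ and use it as the scalar product.

Let $u$ be a unit vector and $\Lambda=\sum_xw(x)|\langle x,u\rangle|^2$. The scalar product defined by $g'(v,v)=g(v,v)-\frac12|g(v,u)|^2$ satisfies $g'\le g_0$ and $\det g'=\frac12\det g$. Using $\ln(1-s)\le-s$ we obtain
\[ -\tfrac14<\Psi(g')-\Psi(g)\le-\tfrac12\Lambda+\ln2. \]
Hence $\Lambda<2\ln2+\frac12<2$.
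\end{proof}

\subsection{Clusters}

For a real number $h\ge1$ we call $Y$ {\it $h$-spread} if every subspace of dimension at most $h$ contains at most $N/h^3$ points of $Y$.

\begin{lemma}\label{cluster}
Let $Y$ be $h$-spread and put $q=h/288$. For $i=1,2,3$ let $X_i\subseteq Y$ and let $M_i$ be a real number with $M_i\ge|X_i|$ and $M_i\ge N/h^2$. Let $\Tc\subseteq X_1\times X_2\times X_3$ be a nonempty triple system. Then there are positions $i\ne j$ such that:
\begin{enumerate}
\item $|\Tc|\le M_iM_j/q$.
\item There are $X_i'\subseteq X_i$ and $X_j'\subseteq X_j$ with $|X_i'|\le M_i/q$ and $|X_j'|\le M_j/q$ such that at least $|\Tc|^2/(288M_iM_j)$ triples of $\Tc$ have their $i$-th entry in $X_i'$ and their $j$-th entry in $X_j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\sum_{i=1}^3\frac{h}{3M_i}\mathbf{1}_{X_i}$. The total weight is at most $h$. A subspace of dimension at most $h$ has weight at most $\sum_i\frac{h}{3M_i}\cdot\frac{N}{h^3}\le1$. So \eqref{adm} holds, and Lemma \ref{metric} gives a scalar product with
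\begin{equation}\label{bessel}
\sum_{x\in X_i}|\langle x,u\rangle|^2\le\frac{6M_i}{h}\quad\text{for all unit vectors }u\text{ and }i=1,2,3.
\end{equation}

Three collinear points have a singular \textsc{Gram} matrix, which cannot be strictly diagonally dominant. Hence two of them satisfy $|\langle x,y\rangle|\ge\frac12$. Choose $i\ne j$ such that this holds in the positions $i,j$ for at least a third of the triples, and let $G\subseteq X_i\times X_j$ be the set of the resulting pairs. Then $|G|\ge|\Tc|/3$. Write $G_x=\{y\mid(x,y)\in G\}$. By \eqref{bessel} we have $|G_x|\le24M_j/h$. Thus $|\Tc|\le72M_iM_j/h$, which proves (1).

Suppose $G_x\ne\emptyset$, and let $P$ be the average of the orthogonal projections onto the points $y\in G_x$. Then $\langle Px,x\rangle\ge\frac14$, so
\[ \frac1{|G_x|^2}\sum_{y,u\in G_x}|\langle y,u\rangle|^2=\tr(P^2)\ge\frac1{16}. \]
The summands are at most $1$, so at least $|G_x|^2/32$ of them are at least $\frac1{32}$. Summing over $x$ and using the \textsc{Cauchy--Schwarz} inequality, we find at least $|G|^2/(32M_i)$ choices of $(x,y,u)$ with
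\[ (x,y)\in G,\quad(x,u)\in G,\quad|\langle y,u\rangle|^2\ge\tfrac1{32}. \]
Some $u\in X_j$ occurs in at least $|G|^2/(32M_iM_j)\ge|\Tc|^2/(288M_iM_j)$ of them. For $s\in\{i,j\}$ put
\[ X_s'=\{v\in X_s\mid|\langle v,u\rangle|^2\ge\tfrac1{32}\}. \]
All the pairs $(x,y)$ just found lie in $X_i'\times X_j'$, and $|X_s'|\le192M_s/h$ by \eqref{bessel}. This proves (2).
\end{proof}

\subsection{Counting triples}

Part (1) of the lemma gives $|\Tc|=O(N^2/h)$, which is the order of magnitude in the fractional \textsc{Sylvester--Gallai} theorem. Iterating part (2) improves the exponent:

\begin{propo}\label{few}
If $Y$ is $h$-spread, then every triple system in $Y$ has at most $2\cdot10^5\,N^2/h^{9/8}$ elements.
\end{propo}

\begin{proof}
For $h\le288$ this follows from $|\Tc|\le N^2$. So let $q=h/288>1$ and $\Tc\ne\emptyset$. Define $\varphi>0$ by $|\Tc|=288\varphi N^2/q$. We claim that $\varphi\le q^{-1/8}$. This suffices because $288^{17/8}<2\cdot10^5$.

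We apply Lemma \ref{cluster} up to four times, permuting the positions as needed. All bounds $M_i$ that occur are at least $N/q^2\ge N/h^2$.

First take $X_1=X_2=X_3=Y$ and $M_i=N$. We obtain a triple system $\Tc_1$ with
\[ (M_1,M_2,M_3)=(N/q,\,N/q,\,N),\qquad|\Tc_1|\ge288\varphi^2N^2/q^2. \]

Apply the lemma to $\Tc_1$. If $\{i,j\}=\{1,2\}$, then (1) gives $|\Tc_1|\le N^2/q^3$ and hence $\varphi^2\le1/q$. Otherwise $M_iM_j=N^2/q$, and (2) yields $\Tc_2$ with
\[ (M_1,M_2,M_3)=(N/q^2,\,N/q,\,N/q),\qquad|\Tc_2|\ge288\varphi^4N^2/q^3. \]

Apply the lemma to $\Tc_2$. If $1\in\{i,j\}$, then (1) gives $|\Tc_2|\le N^2/q^4$ and hence $\varphi^4\le1/q$. Otherwise $M_iM_j=N^2/q^2$, and (2) yields $\Tc_3$ with
\[ (M_1,M_2,M_3)=(N/q^2,\,N/q^2,\,N/q^2),\qquad|\Tc_3|\ge288\varphi^8N^2/q^4. \]

Finally, (1) gives $|\Tc_3|\le N^2/q^5$ and hence $\varphi^8\le1/q$. As $q>1$, the claim holds in each case.
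\end{proof}

Fix once and for all an integer $k_0$ with $k_0^{1/400}\ge4\cdot10^6$.

\begin{corol}\label{subspace}
Let $k\ge k_0$. If $Y\ne\emptyset$ has a triple system with at least $N^2/(16k^{101/100})$ elements, then some subspace of dimension at most $k^{9/10}$ contains more than $N/k^{27/10}$ points of $Y$.
\end{corol}

\begin{proof}
Otherwise $Y$ is $k^{9/10}$-spread. Since $\frac9{10}\cdot\frac98=\frac{101}{100}+\frac1{400}$, Prop.~\ref{few} gives $k^{1/400}\le3.2\cdot10^6$, contrary to the choice of $k_0$.
\end{proof}

\section{Large localizations of free arrangements}\label{local}

Our aim is to find, for any large subset $\Bc$ of a free arrangement, a localization of small rank containing many elements of $\Bc$. The triples of Cor.~\ref{many} start in $\Bc$, but their other two entries may range over a much larger set. In that case Cor.~\ref{subspace} does not apply. We then treat the larger set first and return to $\Bc$ at the cost of one additional dimension.

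\subsection{Enlarging a subset}

\begin{lemma}\label{enlarge}
Let $\Fc$ be an arrangement of rank $k\ge2$ with a free lattice, and let $\Bc\subseteq\Fc$ with $b=|\Bc|\ge4k$. Then there is a set $\Yc$ with $\Bc\subseteq\Yc\subseteq\Fc$ such that, with $R=|\Yc|/b$:
\begin{enumerate}
\item $\Yc$ has a triple system with at least $|\Yc|^2/(16kR^2)$ elements.
\item If a localization $\Gc$ of $\Fc$ contains $\tau$ elements of $\Yc$, then some localization of $\Fc$ of rank at most $\rk\Gc+1$ contains at least $\tau/(64kR^3)$ elements of $\Bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Tc$ be a triple system as in Cor.~\ref{many}, and put $t=b^2/(8k)$. For $\Bc\subseteq\Yc\subseteq\Fc$ write $\Tc_\Yc=\Tc\cap\Yc^3$. Choose $\Yc$ such that
\[ \Phi(\Yc)=|\Tc_\Yc|+\frac{tb}{2|\Yc|} \]
is maximal. Then $\Phi(\Yc)\ge\Phi(\Fc)\ge t$, and the second summand is at most $t/2$. Hence $|\Tc_\Yc|\ge t/2=b^2/(16k)$, which is (1).

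Let $y\in\Yc\setminus\Bc$. Since $\Phi(\Yc\setminus\{y\})\le\Phi(\Yc)$, the number of triples of $\Tc_\Yc$ containing $y$ is at least
\begin{equation}\label{degree}
\frac{tb}{2}\Big(\frac1{|\Yc|-1}-\frac1{|\Yc|}\Big)\ge\frac{tb}{2|\Yc|^2}=\frac{b}{16kR^2}.
\end{equation}
In all of them $y$ is the second or the third entry.

We now prove (2). If $|\Bc\cap\Gc|\ge\tau/2$, take $\Gc$ itself. Otherwise $\Gc$ contains at least $\tau/2$ elements of $\Yc\setminus\Bc$. By \eqref{degree} there are then at least $\tau b/(64kR^2)$ triples $(x,y,z)\in\Tc_\Yc$ with $y\in\Gc$, after exchanging the last two positions if necessary.

Let $U$ be the span of $\Gc$. Partition the points of $\Fc$ into the class $\Fc\cap U$ and the classes $\Fc\cap(U'\setminus U)$, where $U'\supset U$ and $\dim U'=\dim U+1$. Since $x,y,z$ are distinct and collinear and $y\in U$, the points $x$ and $z$ lie in the same class. Let $a$ be the largest number of elements of $\Bc$ in one class. A triple is determined by $x\in\Bc$ and $z\in\Yc$, so
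\[ \frac{\tau b}{64kR^2}\le a\,|\Yc|=aRb. \]
Thus $a\ge\tau/(64kR^3)$, and each class lies in a localization of rank at most $\rk\Gc+1$.
\end{proof}

\subsection{The induction}

\begin{propo}\label{induction}
Let $\Ac$ be a complex arrangement with a free lattice and $n=|\Ac|$. Let $\Fc$ be a localization of $\Ac$ of rank $k$, and let $\Bc\subseteq\Fc$ with $b=|\Bc|>0$. Then $\Fc$ has a localization $\Gc$ with
\[ \rk\Gc\le k_0+40\log k+\log\frac nb,\qquad|\Bc\cap\Gc|\ge\frac{b}{k^{6140}}\Big(\frac bn\Big)^{203}. \]
\end{propo}

\begin{proof}
We use induction on $k$, and for fixed $\Fc$ descending induction on $b$. If $k<k_0$, take $\Gc=\Fc$. If $k\ge k_0$ and $b<4k$, take a single hyperplane of $\Bc$. So assume $k\ge k_0$ and $b\ge4k$, and let $\Yc$ and $R$ be as in Lemma \ref{enlarge}. Note that $k^{1/200}\ge64$.

{\it Case 1: $R>k^{1/200}$.} Then $|\Yc|=Rb>b$, so the proposition holds for $\Yc\subseteq\Fc$. It gives a localization of rank at most $k_0+40\log k+\log(n/b)-\log R$ which contains at least
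\[ R^{204}\cdot\frac{b}{k^{6140}}\Big(\frac bn\Big)^{203} \]
elements of $\Yc$. Now apply Lemma \ref{enlarge}\,(2). The rank grows by at most $1\le\log R$. The number of elements is divided by $64kR^3$, which is at most $R^{204}$ because $R^{201}>k\cdot k^{1/200}\ge64k$. Both required inequalities follow.

{\it Case 2: $R\le k^{1/200}$.} By Lemma \ref{enlarge}\,(1), $\Yc$ has a triple system with at least $|\Yc|^2/(16k^{101/100})$ elements. By Cor.~\ref{subspace} there is a localization $\Fc'$ of $\Fc$ of rank $k'\le k^{9/10}$ such that $\Bc'=\Yc\cap\Fc'$ has $b'\ge b/k^3$ elements. Since $k'<k$, the proposition holds for $\Bc'\subseteq\Fc'$. It gives a localization of rank at most
\[ k_0+40\log k'+\log\frac n{b'}\le k_0+39\log k+\log\frac nb. \]
The number of elements of $\Yc$ in this localization is at least
\[ \frac{b'}{(k')^{6140}}\Big(\frac{b'}n\Big)^{203}\ge\frac{b}{k^{5526+612}}\Big(\frac bn\Big)^{203}=\frac{b}{k^{6138}}\Big(\frac bn\Big)^{203}. \]
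Again apply Lemma \ref{enlarge}\,(2). The rank grows by at most $1\le\log k$, and the number of elements is divided by $64kR^3\le k^2$. This completes the induction.
\end{proof}

\subsection{Summary}

An arrangement in characteristic zero is defined over a finitely generated field, which embeds into $\CC$. So it has the same intersection lattice as a complex arrangement. The following statements only involve this lattice, and it suffices to prove them over $\CC$.

\begin{theor}\label{main}
Let $\Ac$ be an arrangement of rank $\ell\ge1$ over a field of characteristic zero which is free, or more generally has a free lattice. Let $0<\varepsilon<1$. Then there are localizations $\Gc_1,\ldots,\Gc_s$ of $\Ac$ with
\[ s\le\ell^{6140}\varepsilon^{-204},\qquad\rk\Gc_i\le k_0+40\log\ell+\log\frac1\varepsilon, \]
such that at most $\varepsilon|\Ac|$ hyperplanes of $\Ac$ lie outside $\Gc_1\cup\ldots\cup\Gc_s$.
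\end{theor}

\begin{proof}
Choose the localizations one at a time, and let $\Bc$ be the set of hyperplanes not yet covered. As long as $|\Bc|>\varepsilon|\Ac|$, Prop.~\ref{induction} with $\Fc=\Ac$ gives a localization of the stated rank which covers at least $\varepsilon^{204}\ell^{-6140}|\Ac|$ new hyperplanes. This can happen at most $\ell^{6140}\varepsilon^{-204}$ times.
\end{proof}

\begin{theor}\label{single}
Let $\Ac$ be as in Thm.~\ref{main}. Then $\Ac$ has a localization of rank less than $k_0$ with at least $|\Ac|/\ell^{27}$ hyperplanes.
\end{theor}

\begin{proof}
We use induction on $\ell$. If $\ell<k_0$, take $\Ac$ itself. If $\ell\ge k_0$ and $|\Ac|<4\ell$, take a single hyperplane. Otherwise Cor.~\ref{many} with $\Bc=\Ac$ and Cor.~\ref{subspace} give a localization $\Fc$ with $\rk\Fc\le\ell^{9/10}$ and $|\Fc|\ge|\Ac|/\ell^{27/10}$. Apply the induction hypothesis to $\Fc$ and use $\frac{27}{10}+27\cdot\frac9{10}=27$.
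\end{proof}

\begin{corol}
Let $\ell\ge k_0$. There is no sequence $\Ac_1,\Ac_2,\ldots$ of free arrangements of rank $\ell$ in characteristic zero such that the largest proper localization of $\Ac_\nu$ has $o(|\Ac_\nu|)$ hyperplanes.
\end{corol}

\begin{proof}
The localization in Thm.~\ref{single} is proper because its rank is less than $\ell$.
\end{proof}

\section{Limits of the results}

\begin{remar}
The assumption on the characteristic cannot be dropped. The arrangement of all hyperplanes in $\FF_q^\ell$ is free with exponents $1,q,\ldots,q^{\ell-1}$ \cite[Ch.~4]{OT}. A localization of rank $k$ contains the fraction $(q^k-1)/(q^\ell-1)\le q^{k-\ell}$ of its hyperplanes. So for large $\ell$ the conclusions of both theorems fail over every field of positive characteristic.
\end{remar}

\begin{remar}
The number of localizations in Thm.~\ref{main} has to grow at least polynomially. In the \textsc{Coxeter} arrangement of type $A_\ell$, a localization of rank at most $k$ has at most $\binom{k+1}2$ hyperplanes. Hence at least $(1-\varepsilon)\ell(\ell+1)/(k(k+1))$ such localizations are needed. For the same reason the exponent $27$ in Thm.~\ref{single} cannot be replaced by a number less than $2$. We have not tried to optimize the exponents or the constant $k_0$.
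\end{remar}

\begin{remar}
We do not know whether the logarithmic rank in Thm.~\ref{main} can be replaced by a bound depending only on $\varepsilon$. Nor do we know whether Thm.~\ref{single} holds, up to a constant factor, with localizations of rank two. In rank three this would mean that every free complex line arrangement has a point on a fixed positive fraction of its lines. Our method does not reach this case, because Prop.~\ref{few} gains on the trivial bound only in high dimension.
\end{remar}

\end{document}
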